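\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}

\title{Isospectral Deformations of Potentials on Spheres\\ without Continuous Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known non-trivial isospectral deformations of potentials on a fixed closed Riemannian manifold occur on manifolds with infinite fundamental group and with local Killing fields. On spheres, only pairs of isospectral potentials were known, in certain dimensions $n\geq 7$. We show that for every $n\geq 3$ there are real-analytic metrics on $S^n$, arbitrarily close to the round metric, which have no local Killing fields and yet carry continuous families of pairwise non-congruent isospectral potentials. For $n\geq 4$ the metric is conformally round, its only local isometry is the identity, the common spectrum is simple, and the family has $m(m-1)$ parameters, where $m=\lfloor n/2\rfloor$. We also obtain deformations on every closed manifold on which $\mathrm{SU}(2)$ acts with a free orbit. The eigenfunctions are transplanted by conformal rotations whose angle depends on the eigenvalue. We end with some questions that remain open.
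\end{abstract}

\noindent\emph{Key words:} isospectral potentials; spectral rigidity; Schr\"odinger operators; conformal deformations; Killing fields

\noindent\emph{2020 Mathematics Subject Classification:} 58J53; 58J50; 35J10; 35R30

\section{Introduction and statement of results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, with Laplace--Beltrami operator $\Delta_g=\operatorname{div}\operatorname{grad}$. Two smooth real potentials $V,V'$ are \emph{isospectral} if $-\Delta_g+V$ and $-\Delta_g+V'$ have the same eigenvalues with the same multiplicities. They are \emph{congruent} if $V'=V\circ F$ for an isometry $F$ of $g$. The spectral rigidity problem for potentials asks for which $(M,g)$ every continuous family of isospectral potentials consists of congruent ones.

We begin by recalling what is known. On a negatively curved manifold with simple length spectrum, the spectrum determines the potential, by results of Guillemin--Kazhdan \cite{GK} and Croke--Sharafutdinov \cite{CS}. Without the assumption on lengths, Brooks \cite{Br} found non-congruent isospectral potentials by Sunada's method. Continuous families come from two sources. The first is the isospectral torus of Hill's operator \cite{MT}, which gives deformations on manifolds with a circle factor, and in particular on rectangular tori (see \cite{ERT}). The second is the method of almost inner automorphisms, which DeTurck and Gordon \cite{DG} applied to potentials on nilmanifolds. In both cases the fundamental group is infinite and the metric has non-zero local Killing fields.

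Much less is known on simply connected manifolds, although the inverse problem for potentials on the sphere goes back to Guillemin \cite{Gu}. The first isospectral potentials on such manifolds were found by Gordon and Schueth \cite{GS}, whose paper is the closest to ours. They obtained \emph{pairs} of potentials on some compact Lie groups, and on $S^n$ with a metric close to the round one for certain $n$, the smallest being $n=7$. To our knowledge, the following two questions have remained open.
\begin{enumerate}\itemsep=0pt
\item[1)] Can spectral rigidity of potentials fail on a sphere, and in particular in low dimensions?
\item[2)] Can it fail for a metric which has no continuous isometries, even locally?
\end{enumerate}

Our first result answers both questions positively in every dimension $n\geq 3$. By a \emph{local Killing field} we mean a Killing field defined on a connected open set, and by a \emph{local isometry} an isometry between two connected open sets. We put
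\[
d_3=2,\qquad d_n=m(m-1)\quad\text{with}\quad m=\lfloor n/2\rfloor\quad\text{for } n\geq 4.
\]

\begin{Theorem}\label{main1}
Let $n\geq 3$. There exist a real-analytic metric $g$ on $S^n$ with no non-zero local Killing field, and a real-analytic $d_n$-parameter family of real-analytic potentials on $(S^n,g)$ which are isospectral and pairwise non-congruent. The metric may be taken arbitrarily close to the round metric, and the potentials arbitrarily close to zero, in the $C^\infty$ topology.
\end{Theorem}

Our second result shows that such deformations require neither discrete isometries nor multiple eigenvalues.

\begin{Theorem}\label{main2}
For $n\geq 4$, the metric and the potentials in Theorem~$\ref{main1}$ may be chosen so that, in addition, $g$ is conformal to the round metric, every local isometry of $g$ is the identity, and all the eigenvalues are simple.
\end{Theorem}

Our third result concerns more general manifolds.

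\begin{Theorem}\label{main3}
Let $(M,h)$ be a closed connected Riemannian manifold of dimension $n\geq 4$ on which $\mathrm{SU}(2)$ acts isometrically with at least one free orbit. There exist metrics $g$, conformal to $h$ and arbitrarily $C^\infty$-close to it, which carry a smooth one-parameter family of isospectral potentials $V_s$ such that $\int_M V_s^4\,{\rm d}v_g$ is strictly increasing in $s$. In particular, the $V_s$ are pairwise non-congruent.
\end{Theorem}

This applies, for instance, to the standard metrics of $\mathbb{RP}^n$ for $n\geq4$, of $\mathbb{CP}^k$ for $k\geq 2$, and of $\mathbb{HP}^k$ for $k\geq 1$.

The three theorems rest on one criterion, which we now state.

\begin{Definition}\label{adm}
Let $(M,h)$ be a closed Riemannian manifold, and let $w_0,q,\psi$ be smooth real functions with $w:=w_0+\psi>0$. A Killing field $\xi$ of $h$ is \emph{admissible} for $(w_0,q,\psi)$ if
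\begin{equation}\label{admeq}
\xi w_0=0,\qquad \xi q=0,\qquad \xi(\xi\psi)=-\psi.
\end{equation}
Given $\tau\in\R$, we then set
\begin{equation}\label{defV}
g=wh,\qquad \Omega=w^{\frac{n-2}{4}},\qquad
V_\xi=\frac1w\Big(q+\tau\,\xi\psi-\frac{\Delta_h\Omega}{\Omega}\Big).
\end{equation}
\end{Definition}

The metric $g$ does not depend on $\xi$. The field $\xi$ is conformal for $g$, but it is not a Killing field of $g$ unless $\psi=0$.

\begin{Proposition}\label{crit}
For every admissible field $\xi$ and every $\lambda\in\R$,
\begin{equation}\label{criteq}
\dim\ker\big({-}\Delta_g+V_\xi-\lambda\big)=\dim\ker\big({-}\Delta_h+q-\lambda w_0-\sqrt{\lambda^2+\tau^2}\;\psi\big).
\end{equation}
Hence all the potentials $V_\xi$, with $\xi$ admissible, are isospectral on $(M,g)$.
\end{Proposition}

The criterion combines two known ideas. The first is to rewrite the eigenvalue equation of a conformally rescaled metric as a zero-energy equation in which $\lambda$ multiplies the conformal factor. This reduction is classical. It underlies the St\"ackel transform \cite{BKM}, and we use it in the form in which Daud\'e, Kamran and Nicoleau \cite{DKN} apply it to conformally Painlev\'e metrics. The second is to compare two operators one mode at a time, by a map which depends on the mode. This is the principle of the torus method of Gordon \cite{Go} and Schueth \cite{Sch1}, on which \cite{GS} is based. Orthogonal complex structures, which parametrize our families, also appear in Szab\'o's isospectral metrics \cite{Sz}. In the torus method the modes are the weights of an isometric torus action. Here the eigenvalue itself takes the place of the weight, which is why $g$ needs no isometries.

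Two limitations should be stated. Our metrics are close to the round one but are not round. Moreover, the potentials of \cite{GS} are isospectral for $-\hbar^2\Delta_g+V$ for every $\hbar$, whereas we make this claim only for $\hbar=1$.

Section~\ref{sec2} gives the examples of admissible fields, and Section~\ref{sec3} proves Proposition~\ref{crit}. Sections~\ref{sec4} and~\ref{sec5} deal with local isometries and with multiplicities. The theorems are proved in Section~\ref{sec6}.

\section{Examples of families of admissible fields}\label{sec2}

We identify $\mathrm{SU}(2)$ with the unit sphere $S^3$ of the quaternions $\Hq$. We denote by $\Sigma$ the two-sphere of unit imaginary quaternions.

\begin{Example}\label{ex1}
Let $X_1,X_2,X_3$ be the left-invariant fields $x\mapsto x{\rm i},\,x{\rm j},\,x{\rm k}$ on $S^3$. Choose distinct numbers $\alpha_1,\alpha_2,\alpha_3$ close to $1$, and let $h$ be the left-invariant metric for which the fields $e_a=\alpha_aX_a$ are orthonormal. For $0<\epsilon<1$, set
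\[
w_0=1,\qquad q=0,\qquad \psi(x)=\epsilon\re x .
\]
For $J\in\Sigma$, let $\xi_J$ generate the left translations $x\mapsto e^{\theta J}x$. It is a Killing field of $h$, and
\[
\xi_J\psi=\epsilon\re(Jx),\qquad \xi_J(\xi_J\psi)=\epsilon\re(J^2x)=-\psi .
\]
Thus every $\xi_J$ is admissible. The map $J\mapsto\xi_J\psi$ is injective.
\end{Example}

\begin{Example}\label{ex2}
Let $n\geq4$, and let $h$ be the round metric of
\[
S^n=\{(x,y)\in\R^n\times\R:\ |x|^2+y^2=1\}.
\]
Given smooth functions $b=(b_1,\dots,b_n)$ of $y$, put
\[
\Phi_b=\sum_{a=1}^n b_a(y)x_a .
\]
With $m=\lfloor n/2\rfloor$ and $\epsilon>0$ small, set
\[
w=1+\epsilon\Phi_b,\qquad \psi=\epsilon\sum_{a=1}^{2m}b_a(y)x_a,\qquad w_0=w-\psi,
\]
and let $q=q(y)$ be any smooth function. Let
\[
\mathcal J_m=\{J\in \mathrm O(2m):\ J^2=-1\}\simeq \mathrm O(2m)/\mathrm U(m),
\]
which is a compact real-analytic manifold of dimension $m(m-1)$. For $J\in\mathcal J_m$, let $\xi_J$ generate the rotations $e^{\theta J}$ of the coordinates $x_1,\dots,x_{2m}$. The function $\psi$ is linear in these coordinates, while $w_0$ and $q$ do not involve them. So every $\xi_J$ is admissible.

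If $b_1,\dots,b_{2m}$ are linearly independent on $[-1,1]$, then $J\mapsto\xi_J\psi$ is injective. Indeed, suppose that $\sum_{a,c}b_a(y)(J-J')_{ac}x_c=0$ on $S^n$. Fixing $y\in(-1,1)$ and varying $x$ gives $\sum_ab_a(y)(J-J')_{ac}=0$ for every $c$, whence $J=J'$.
\end{Example}

\begin{Example}\label{ex3}
Let $S^3$ act isometrically on $(M,h)$. Call a smooth map $\Psi\colon M\to\Hq$ \emph{equivariant} if $\Psi(u\cdot p)=u\Psi(p)$ for all $u\in S^3$. For such a map and small $\epsilon>0$, set
\[
w_0=1,\qquad q=0,\qquad \psi=\epsilon\re\Psi .
\]
For $J\in\Sigma$, the generator $\xi_J$ of the action of $e^{\theta J}$ is admissible, as in Example~\ref{ex1}, and
\begin{equation}\label{right}
\xi_J\psi=\epsilon\re(J\Psi)=\epsilon\re(\Psi J).
\end{equation}
\end{Example}

In all three examples we write $V_J$ for $V_{\xi_J}$.

\section{The conformal reduction and the transplantation of eigenfunctions}\label{sec3}

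\begin{proof}[Proof of Proposition $\ref{crit}$]
For $g=wh$ we have $\Delta_gu=w^{-1}\Omega^{-2}\operatorname{div}_h(\Omega^2\nabla^hu)$. With $v=\Omega u$, this becomes
\[
w\,\Omega\,\Delta_gu=\Delta_hv-\frac{\Delta_h\Omega}{\Omega}\,v .
\]
By \eqref{defV}, it follows that
\begin{equation}\label{red}
w\,\Omega\,(-\Delta_g+V_\xi-\lambda)u=\big({-}\Delta_h+q-\lambda w_0-\lambda\psi+\tau\,\xi\psi\big)v=:L_\xi(\lambda)v .
\end{equation}
So the left-hand side of \eqref{criteq} equals $\dim\ker L_\xi(\lambda)$.

Let $\varphi_\theta$ be the flow of $\xi$. The last equation in \eqref{admeq} gives
\[
\psi\circ\varphi_\theta=\cos\theta\;\psi+\sin\theta\;\xi\psi .
\]
Put $\rho=\sqrt{\lambda^2+\tau^2}$, and choose $\theta$ with $\rho\cos\theta=\lambda$ and $\rho\sin\theta=-\tau$. Then
\[
-\rho\,\psi\circ\varphi_\theta=-\lambda\psi+\tau\,\xi\psi .
\]
The map $\varphi_\theta$ preserves $h$, $q$ and $w_0$. Hence, for every smooth function $f$,
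\[
L_\xi(\lambda)(f\circ\varphi_\theta)=\big[({-}\Delta_h+q-\lambda w_0-\rho\psi)f\big]\circ\varphi_\theta .
\]
This proves \eqref{criteq}, whose right-hand side does not involve $\xi$.
\end{proof}

\begin{Remark}
Let $c_n=\frac{n-2}{4(n-1)}$. Every Killing field of $h$ annihilates $\Scal_h$, so we may take $q=c_n\Scal_h$. The transformation law of the scalar curvature then gives
\[
-\Delta_g+V_\xi=-\Delta_g+c_n\Scal_g+\tfrac{2\tau}{n}\operatorname{div}_g\xi .
\]
With this choice, the isospectral operators are perturbations of the Yamabe operator of $g$ by divergences of conformal Killing fields.
\end{Remark}

\section{The local isometries of the rescaled metrics}\label{sec4}

\begin{Lemma}\label{iso3}
Let $g$ be the metric of Example~$\ref{ex1}$. Every local isometry of $g$ is the restriction of one of the four isometries $F_u(x)=uxu^{-1}$, $u\in\{1,{\rm i},{\rm j},{\rm k}\}$.
\end{Lemma}

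\begin{proof}
Let $(a,b,c)$ run over the cyclic permutations of $(1,2,3)$. We have $[e_b,e_c]=\nu_ae_a$, where the numbers $\nu_a=2\alpha_1\alpha_2\alpha_3/\alpha_a^2$ are distinct and close to $2$. The numbers $\mu_a=\frac12(\nu_1+\nu_2+\nu_3)-\nu_a$ are therefore distinct and positive. The Koszul formula for $h$ gives
\[
\nabla_{e_a}e_b=\mu_ae_c,\qquad \nabla_{e_a}e_c=-\mu_ae_b .
\]
The Ricci tensor of $h$ is diagonal in this frame, with eigenvalues $r_a=2\mu_b\mu_c$ \cite[Theorem~4.3]{Mi}. These are also distinct.

We claim that the Cotton tensor $C$ of $h$ is non-zero. Otherwise, the scalar curvature being constant, the three numbers
\[
(\nabla_{e_a}\Ric)(e_b,e_c)=\mu_a(r_b-r_c)
\]
would be equal. This is impossible, because the differences $r_b-r_c$ are non-zero and add up to zero. By homogeneity, $|C|_h$ is a positive constant.

Let $F$ be a local isometry of $g$. Then $F^*h=e^{2\sigma}h$ for some function $\sigma$. In dimension three the covariant $3$-tensor $C$ is conformally invariant, so $|C|_h\circ F=e^{-3\sigma}|C|_h$ and $\sigma=0$. Thus $F$ preserves both $h$ and $w$.

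Since the $r_a$ are distinct, $F_*e_a=s_ae_a$ with constant signs $s_a$. The bracket relations force $s_1s_2s_3=1$. The four such sign patterns are realized by the maps $F_u$, which preserve $h$ and $w$. After composing with one of them, we may assume that $F$ preserves each $e_a$. Its domain being connected, $F$ is then a left translation $x\mapsto px$. Finally, $w\circ F=w$ gives $\re(px)=\re x$ on an open set, so $p=1$.
\end{proof}

For the higher-dimensional spheres, let $b^0$ be the $n$-tuple of linearly independent polynomials $(1+y,y^2,\dots,y^n)$, so that
\[
\Phi_{b^0}=x_1+\sum_{a=1}^ny^ax_a .
\]

\begin{Lemma}\label{ison}
In Example~$\ref{ex2}$ with $b=b^0$, the isometry group of $g$ is trivial.
\end{Lemma}

\begin{proof}
Write $z=(x,y)$, and filter the ring $\mathcal R=\R[z]/(|z|^2-1)$ by degree. The associated graded ring $\operatorname{gr}\mathcal R=\R[z]/(|z|^2)$ is a domain, so degrees add under multiplication in $\mathcal R$. Every non-zero linear form is prime in $\operatorname{gr}\mathcal R$, since the restriction of $|z|^2$ to a hyperplane is irreducible. The function $w$ has degree $d=n+1$.

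An isometry $F$ of $g$ is a conformal map of the round sphere. It therefore has the form $F(z)=A(z)/l(z)$, where $A$ is an affine map, $l$ is an affine function which is positive on $S^n$, and $F^*h=l^{-2}h$. The equation $F^*g=g$ reads
\[
l^{d}\,(w\circ F)=l^{d+2}\,w .
\]
The left-hand side is a polynomial of degree at most $d$, and the right-hand side has degree $d+(d+2)\deg l$. Hence $l$ is constant. Comparing volumes gives $l=1$. So $F\in\mathrm O(n+1)$ and $\Phi_{b^0}\circ F=\Phi_{b^0}$.

The terms of top degree give $(y\circ F)^n(x_n\circ F)=y^nx_n$ in $\operatorname{gr}\mathcal R$. A factorization into primes in a domain is unique, so $y\circ F=sy$ with $s=\pm1$. Cancelling $y^n$, we get $x_n\circ F=s^nx_n$. The term $y^nx_n$ is thus invariant under $F$ and may be subtracted from $\Phi_{b^0}$. Repeating the cancellation gives $x_a\circ F=s^ax_a$ for $a=n-1,\dots,1$. The remaining term $x_1$ must also be invariant. Therefore $s=1$, and $F$ is the identity.
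\end{proof}

\section{The splitting of multiple eigenvalues}\label{sec5}

This section is needed only for Theorem~\ref{main2}. The usual generic simplicity theorems \cite{Uh} do not apply, because our perturbations must stay within Example~\ref{ex2}. We use second-order perturbation theory instead.

We shall rely on the following theorem of Rellich \cite[Theorem VII.3.9]{Ka}. For a self-adjoint analytic family of operators with fixed domain and compact resolvent, depending on a parameter in an interval, the eigenvalues repeated according to multiplicity and a corresponding orthonormal basis of eigenvectors can be chosen real-analytic on the whole interval. Consequently, if no two of these eigenvalue branches coincide identically, the spectrum is simple for all but countably many values of the parameter.

Let $\mathcal H^n_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^{n-1}=\{\omega\in\R^n:|\omega|=1\}$. Let $T_i$ be the operator on $\mathcal H^n_\ell$ given by multiplication by $\omega_i^2$ followed by orthogonal projection.

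\begin{Lemma}\label{toep}
For $n\geq3$ and $\ell\geq0$, there are positive numbers $\gamma_1,\dots,\gamma_n$ such that $\sum_i\gamma_iT_i$ has simple eigenvalues on $\mathcal H_\ell^n$.
\end{Lemma}

\begin{proof}
Since $\sum_iT_i=1$, positivity of the $\gamma_i$ can be arranged at the end. The discriminant is a polynomial in $\gamma$, so if one $\gamma$ works, then so does every $\gamma$ in a dense open set. We may assume $\ell\geq1$.

Put $D=2\ell+n-2$, $L_{ij}=x_i\partial_j-x_j\partial_i$ and $K_i=\sum_{j\neq i}L_{ij}^2$. If $Z$ is a homogeneous harmonic polynomial of degree $k$, then $x_iZ-|x|^2\partial_iZ/(2k+n-2)$ is harmonic. Applying this twice to $Y\in\mathcal H_\ell^n$ gives
\[
T_iY=\frac{Y+2E_iY}{D+2},\qquad E_iY:=x_i\partial_iY-\frac{|x|^2\partial_i^2Y}{D-2}.
\]
Expanding the squares in $K_i$ gives $K_iY=-(D-2)E_iY-\ell Y$. Hence
\begin{equation}\label{TK}
T_i=\frac1{D+2}\Big(1-\frac{2(K_i+\ell)}{D-2}\Big).
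\end{equation}

For $n=3$ we use the classical argument for the asymmetric top (compare \cite{Sch2}). In the complex basis $Y_\mu$, $|\mu|\leq\ell$, with $L_{12}Y_\mu={\rm i}\mu Y_\mu$, the operator $K_3$ is diagonal with entries $\mu^2-\ell(\ell+1)$. The operator
\[
K_1-K_2=\tfrac12(L_{13}+{\rm i}L_{23})^2+\tfrac12(L_{13}-{\rm i}L_{23})^2
\]
has a non-zero $(\mu,\mu')$ entry exactly when $|\mu-\mu'|=2$. For $\delta\neq0$, the operator $K_3+\delta(K_1-K_2)$ therefore splits into two irreducible tridiagonal Hermitian matrices, one for each parity of $\mu$. Each has simple eigenvalues. Their spectra are disjoint at $\delta=0$, and hence for small $\delta$. By \eqref{TK}, this settles the case $n=3$.

Let $n\geq4$, and assume the lemma for $n-1$. Under $\mathrm O(n-1)$ we have $\mathcal H^n_\ell\simeq\bigoplus_{j=0}^\ell\mathcal H_j^{n-1}$. The elements of the $j$-th summand are the products of a fixed function of $\omega_n$ with the harmonics of degree $j$ on $S^{n-2}$. On this summand $K_n$ equals $j(j+n-3)-\ell(\ell+n-2)$. By \eqref{TK}, the summands are thus the distinct eigenspaces of $T_n$. The compression of $\sum_{i<n}\gamma_i'T_i$ to the $j$-th summand is a positive multiple of the corresponding operator on $\mathcal H_j^{n-1}$. By induction, we can choose $\gamma'$ so that all these compressions have simple eigenvalues. First-order perturbation theory then shows that $T_n+\delta\sum_{i<n}\gamma'_iT_i$ has simple eigenvalues for small $\delta\ne0$.
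\end{proof}

We return to Example~\ref{ex2}, and write $y=\cos t$, $x=\omega\sin t$. Let $\mathcal A$ be the real Banach space of functions which are holomorphic on the disc $|y|<2$, continuous on its closure and real on the real axis. It contains the real polynomials. For $q\in\mathcal A$, put $H=-\Delta_h+q(y)$.

\begin{Lemma}\label{radial}
For all $q$ in a dense subset of $\mathcal A$, every eigenspace of $H$ has the form $\{f(t)Y(\omega):Y\in\mathcal H_\ell^n\}$ for a single $\ell$ and a single function $f$.
\end{Lemma}

\begin{proof}
Separation of variables gives one radial problem for each $\ell$. Its solution regular at $t=0$ is unique up to a factor, and vanishes there to order exactly $\ell$. So the radial eigenvalues $\lambda_{\ell,k}(q)$ are simple for fixed $\ell$, and depend analytically on $q$. Let $f_{\ell,k}$ be the real normalized radial eigenfunctions. For $\ell\neq\ell'$, the differential of $\lambda_{\ell,k}-\lambda_{\ell',k'}$ is
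\[
\dot q\longmapsto\int_0^\pi\dot q(\cos t)\big(f_{\ell,k}^2-f_{\ell',k'}^2\big)\sin^{n-1}t\,{\rm d}t .
\]
It is non-zero, since the two squares vanish to different orders at $t=0$ and the polynomials are dense in $C([-1,1])$. Each set $\{\lambda_{\ell,k}=\lambda_{\ell',k'}\}$ is therefore closed and nowhere dense, and Baire's theorem applies.
\end{proof}

\begin{Lemma}\label{simple}
Let $q$ be as in Lemma~$\ref{radial}$ and positive on $[-1,1]$. There is a dense set of $b\in\mathcal A^n$ with the following property. For all but countably many $\epsilon$ with $|\epsilon|\max|\Phi_b|<1$, all the eigenvalues of the problem
\begin{equation}\label{pencil}
Hv=\lambda(1+\epsilon\Phi_b)v
\end{equation}
are simple.
\end{Lemma}

\begin{proof}
Let $E$ be an eigenspace of $H$, with eigenvalue $\lambda_0>0$ and orthogonal projection $\Pi$. Let $R$ be the compact self-adjoint operator equal to $(H-\lambda_0)^{-1}$ on $E^\perp$ and to zero on $E$. Under $x\mapsto-x$, the space $E$ has a definite parity and $\Phi_b$ is odd, so
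\begin{equation}\label{parity}
\Pi\Phi_b\Pi=0 .
\end{equation}
Define the symmetric operator $B_E(b)=\Pi\Phi_bR\,\Phi_b|_E$.

\emph{Step 1: it suffices that all the $B_E(b)$ have simple eigenvalues.} Apply Rellich's theorem to $(1+\epsilon\Phi_b)^{-1/2}H(1+\epsilon\Phi_b)^{-1/2}$. This gives analytic branches of solutions of \eqref{pencil},
\[
\lambda=\lambda_0+\epsilon\lambda_1+\epsilon^2\lambda_2+\cdots,\qquad v=v_0+\epsilon v_1+\epsilon^2v_2+\cdots,
\]
and the vectors $v_0$ of the branches through $\lambda_0$ form a basis of $E$. At first order,
\[
(H-\lambda_0)v_1=(\lambda_1+\lambda_0\Phi_b)v_0 .
\]
By \eqref{parity}, $\lambda_1=0$ and $v_1\in\lambda_0R\Phi_bv_0+E$. At second order, $(H-\lambda_0)v_2=\lambda_2v_0+\lambda_0\Phi_bv_1$. Projecting onto $E$ gives
\[
\lambda_2v_0=-\lambda_0^2B_E(b)v_0 .
\]
If every $B_E(b)$ has simple eigenvalues, then no two branches coincide identically, and the conclusion follows.

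\emph{Step 2: for each $E$, some smooth $b$ has this property.} Write $E=f\cdot\mathcal H_\ell^n$, and take $\gamma$ from Lemma~\ref{toep}. Fix $\chi\in C_c^\infty(0,\pi)$ with $\chi f\not\equiv0$. For large $N$, define
\[
b_a(\cos t)=\sqrt{\gamma_a}\;aN\cos(aNt)\,\chi(t).
\]
For $v\in E$, put
\[
U_v=\sum_{a=1}^n\frac{\sqrt{\gamma_a}}{aN}\cos(aNt)\,\chi\,x_av .
\]
Since $|\nabla t|=1$, we have $(H-\lambda_0)U_v=\Phi_bv+r_v$. Here $r_v$ is a finite sum of fixed smooth functions multiplied by $\sin(aNt)$ or by $N^{-1}\cos(aNt)$. Thus $r_v$ is bounded in $L^2$ and tends weakly to zero as $N\to\infty$. By parity, $\Pi U_v=0$, so
\[
R\Phi_bv=U_v-Rr_v .
\]
Since $R$ is compact, this tends to zero in $L^2$. For $v,v'\in E$, we therefore obtain
\[
\langle B_E(b)v,v'\rangle=\langle U_v,\Phi_bv'\rangle-\langle r_v,R\Phi_bv'\rangle
\longrightarrow\frac12\sum_{a=1}^n\gamma_a\int_{S^n}\chi^2x_a^2\,vv'\,{\rm d}v_h,
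\]
where we applied the Riemann--Lebesgue lemma to the first term. The limit is the bilinear form of a positive multiple of $\sum_a\gamma_aT_a$. Hence $B_E(b)$ has simple eigenvalues for large $N$.

\emph{Step 3: conclusion.} The discriminant of $B_E(b)$ is a continuous polynomial function of $b\in C([-1,1])^n$. By Step~2 and the density of the polynomials, it does not vanish identically on $\mathcal A^n$. It is therefore non-zero on a dense open subset of $\mathcal A^n$. There are countably many eigenspaces $E$, so Baire's theorem and Step~1 complete the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec6}

\subsection{Proof of Theorem \ref{main1} for $n=3$}

Take Example~\ref{ex1} with $\tau=1$. The metric $g$ is real-analytic, and $V_J(x)$ is real-analytic in $(J,x)$. As $\alpha_a\to1$ and $\epsilon\to0$, the metric tends to the round one and $V_J$ tends to zero, uniformly in $J$.

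The $V_J$ are isospectral by Proposition~\ref{crit}. By Lemma~\ref{iso3}, $g$ has no non-zero local Killing field, and its isometries are the four maps $F_u$. We have $V_J\circ F_u=V_{u^{-1}Ju}$, and $J\mapsto V_J$ is injective. Conjugation by ${\rm i}$, ${\rm j}$ or ${\rm k}$ changes the signs of two components of $J$. The potentials $V_J$ for which all three components of $J$ are positive are therefore pairwise non-congruent. They form the required two-parameter family. \qed

\subsection{Proof of Theorem \ref{main2}, and of Theorem \ref{main1} for $n\geq4$}

We choose the data of Example~\ref{ex2} in the following order.

First fix a small $\epsilon_0>0$. By Lemma~\ref{ison}, the metric $(1+\epsilon_0\Phi_{b^0})h$ has trivial isometry group. On a closed manifold, the metrics with trivial isometry group form a $C^\infty$-open set \cite{Eb}. So $(b^0,\epsilon_0)$ has a small neighbourhood $\mathcal U$ in $\mathcal A^n\times(0,\infty)$ on which $\epsilon\max|\Phi_b|<1$, the $b_a$ are linearly independent, and $g=(1+\epsilon\Phi_b)h$ has trivial isometry group.

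Next choose a small $q\in\mathcal A$, positive on $[-1,1]$, as in Lemma~\ref{radial}. By Lemma~\ref{simple}, there is $(b,\epsilon)\in\mathcal U$ for which \eqref{pencil} has only simple eigenvalues. This fixes the real-analytic metric $g$.

Finally, fix $J_0\in\mathcal J_m$. By \eqref{red}, the operator $-\Delta_g+V_{J_0}$ has simple spectrum when $\tau=0$. It depends affinely on $\tau$, so by Rellich's theorem its spectrum is simple for all but countably many $\tau$. Choose such a $\tau$ in $(0,1)$.

By Proposition~\ref{crit}, all the operators $-\Delta_g+V_J$, $J\in\mathcal J_m$, have this same simple spectrum. The $V_J$ are real-analytic and depend real-analytically on $J$. They are pairwise distinct by Example~\ref{ex2}, and hence pairwise non-congruent, since the isometry group is trivial. The parameter space $\mathcal J_m$ has dimension $d_n$. Taking $\epsilon_0$, $\mathcal U$ and $q$ small makes $g$ as close to $h$, and the $V_J$ as close to zero, as we wish.

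It remains to consider a local isometry $F$ of $g$. By Liouville's theorem, $F$ is the restriction of a conformal diffeomorphism of $S^n$. Since $g$ is real-analytic, the identity $F^*g=g$ extends to the whole sphere. So $F$ is the identity. In particular, $g$ has no non-zero local Killing field. \qed

\subsection{Proof of Theorem \ref{main3}}

Take Example~\ref{ex3} with $\tau=1$, and put $\kappa=(n-2)/4$. The potentials $V_J$, $J\in\Sigma$, are isospectral by Proposition~\ref{crit}. It suffices to choose $\Psi$ so that, for all small $\epsilon$, the smooth function
\[
J\longmapsto\int_MV_J^4\,{\rm d}v_g
\]
is not constant on $\Sigma$. It is then strictly increasing along some arc.

By \eqref{defV} and \eqref{right},
\[
V_J=\epsilon\re(\Psi J-\kappa\Delta_h\Psi)+O(\epsilon^2),
\]
uniformly in $J$. The map $\Theta=\Psi J-\kappa\Delta_h\Psi$ is equivariant. Averaging over $S^3$ therefore gives $\int_M(\re\Theta)^4\,{\rm d}v_h=\frac18\int_M|\Theta|^4\,{\rm d}v_h$. Consequently, as $\epsilon\to0$, the quantity $\epsilon^{-4}\int_MV_J^4\,{\rm d}v_g$ tends to
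\[
I(J)=\frac18\int_M\Big(|\Psi|^2+\kappa^2|\Delta_h\Psi|^2-2\kappa\big\langle J,\overline\Psi\Delta_h\Psi\big\rangle\Big)^2{\rm d}v_h .
\]
We have
\begin{equation}\label{even}
I(J)+I(-J)=\text{const}+\kappa^2\int_M\big\langle J,\overline\Psi\Delta_h\Psi\big\rangle^2\,{\rm d}v_h .
\end{equation}
It is thus enough to make the last integral depend on $J$.

By the slice theorem, a free orbit has an invariant neighbourhood $S^3\times\mathcal D$, where $\mathcal D$ is a disc of dimension $n-3\geq1$ and $S^3$ acts on the first factor. Take a non-zero real $\chi\in C_c^\infty(\mathcal D)$, viewed as an invariant function on $M$. For large $N$, define
\[
\Psi(u,z)=\chi(z)\,u\,e^{{\rm i}f(z)},\qquad f=N^{-1}\sin(N\chi),
\]
and extend $\Psi$ by zero. This map is equivariant. The gradient of $f$ is bounded as $N\to\infty$, while $\Delta_hf=-N|\nabla\chi|^2\sin(N\chi)+O(1)$. Hence
\[
\overline\Psi\Delta_h\Psi=-N\chi^2|\nabla\chi|^2\sin(N\chi)\,{\rm i}+O(1),
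\]
uniformly on $M$. For $J={\rm j}$, the integral in \eqref{even} stays bounded as $N\to\infty$. For $J={\rm i}$, it is asymptotic to $\frac12N^2\int_M\chi^4|\nabla\chi|^4\,{\rm d}v_h$, by the Riemann--Lebesgue lemma on the set where $\nabla\chi\neq0$. So $I$ is not constant for $N$ large. Fixing such an $N$ and then taking $\epsilon$ small completes the proof. \qed

\begin{Remark}
The three theorems also give isospectral deformations of the density on a fixed Riemannian manifold. Let $\phi_J>0$ be the normalized ground state of $-\Delta_g+V_J$, and let $\lambda_*$ be the common lowest eigenvalue. The weighted Laplacian $-\Delta_g-2\nabla\log\phi_J\cdot\nabla$ on $L^2(\phi_J^2\,{\rm d}v_g)$ is unitarily equivalent to $-\Delta_g+V_J-\lambda_*$. Since $V_J=\lambda_*+\Delta_g\phi_J/\phi_J$, non-congruent potentials give non-congruent densities. For isospectral metric measure spaces obtained by Sunada's method, see \cite{Ta}.
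\end{Remark}

\section{Perspectives and open problems}

The construction leaves the following questions open.
\begin{itemize}\itemsep=0pt
\item Does some metric on $S^2$ carry a non-trivial isospectral deformation of potentials? For $m=1$ the set $\mathcal J_m$ has only two points, so the construction of Example~\ref{ex2} gives no deformation there.
\item Are potentials spectrally rigid on the round sphere itself? By Theorem~\ref{main1}, for $n\geq3$ such rigidity cannot persist under all small perturbations of the metric.
\item Is there a non-trivial isospectral deformation of Riemannian metrics, with no potential, in which the metrics have no local Killing fields? Our method does not give one, because it uses the potential to cancel the term $\Delta_h\Omega/\Omega$, which is not linear in $\psi$.
\end{itemize}

\end{document}
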